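\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\tn}[1]{\left\vert\!\left\vert\!\left\vert #1
  \right\vert\!\right\vert\!\right\vert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Big weakly open sets and small combinations of slices]
{An elementary renorming with big weakly open subsets and small
convex combinations of slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B20, 46B22, 46B03}
\keywords{Slices, relatively weakly open sets, diameter two property, renorming}

\begin{abstract}
Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca proved that a Banach
space containing $c_0$ has an equivalent norm with the diameter 2
property whose unit ball has convex combinations of slices of
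arbitrarily small diameter. We give a short proof, with an explicit norm,
which uses nothing beyond the Hahn--Banach theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \emph{diameter 2 property} (D2P) when all
nonempty relatively weakly open subsets of its unit ball have
diameter 2, and the \emph{strong diameter 2 property} (strong-D2P)
when the same is true of all convex combinations of slices of the ball.
The second property implies the first. Direct sums show that the
converse fails: the D2P passes to $\ell_p$-sums \cite{ALN}, whereas for
$1<p<\infty$ the ball of an $\ell_p$-sum of two nonzero spaces has two
slices whose average has diameter less than 2 \cite{ABL,HL,O}.

Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca
\cite[Theorem 2.5]{BLR} showed that the gap can be as wide as
possible. Any Banach space containing an isomorphic copy of $c_0$ has
an equivalent norm with the D2P for which there are convex combinations of
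slices of the ball of arbitrarily small diameter. Their proof starts
from a recursively defined Poulsen-type simplex $K_0\subset c_0$, whose small
combinations of slices are supplied by a theorem of Argyros, Odell and
Rosenthal \cite{AOR}. The space is renormed once, by an ultrafilter
limit involving Sobczyk projections, and then again, by a convex hull
involving $K_0$. The estimates are carried over from $K_0$ to weakly open
subsets of that hull, and from these to slices by a lemma of Bourgain.
The later refinements in \cite{MPR,RZ} rest on the same set $K_0$, and
we know of no earlier proof of the general statement that avoids it. Particular
spaces with both properties can be obtained as infinite $\ell_p$-sums
with $p<\infty$ (see \cite{AHNTT} and the introduction of \cite{RZ}). Such
sums contain $\ell_p$, so they do not give the theorem even for $c_0$.

In this note we prove the full result (Theorem~\ref{main}) with a single
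explicit norm. We split the coordinates of $c_0$ into infinitely many
infinite blocks, take the supremum over each block, and add the two
largest of these numbers. Since each block is infinite, there is always a
far coordinate that can be changed, and this gives the D2P. Since a
vector of the ball which is almost 1 on one block is almost 0 on all
the others, averages of slices taken in different blocks are small.
The rest of the space is dealt with by treating the distance to $c_0$ as one
more coordinate of the first block. None of the tools listed in
the previous paragraph is needed. The argument also gives, in a few more lines,
the recent extension to ultrapowers due to Rueda Zoca
\cite[Theorem 1.2]{RZ}.

The closest antecedent of our norm is due to Haller
\cite[Proposition 3.1]{H}. He equips the sum of three copies of $c_0$
with the absolute norm $\max\{|r|+|s|,|r|+|t|,|s|+|t|\}$ in order to
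show that combinations of two slices do not determine the strong-D2P.
Our estimate for $n$ slices is the same computation as his for three.
Overwriting a far coordinate is the usual proof of the D2P of $c_0$,
and appears in \cite[Lemma 2.3]{BLR}. Renorming by means of a quotient
norm and Hahn--Banach extensions of the coordinates of $c_0$ is also a
standard device; see, for instance, \cite{ACLLR}. What we add is the use of
infinitely many blocks, with the quotient norm placed inside one of
them, and the observation that this proves the whole theorem.

Let us fix the notation. As in \cite{BLR}, Banach spaces are real. We
write $B_X$ for the closed unit ball of $X$ and $X^*$ for its dual. A
\emph{slice} of $B_X$ is a set $\{x\in B_X: f(x)>1-\alpha\}$, where
$f\in X^*$ has norm one and $0<\alpha<1$. In a dual space it is called a
\emph{$w^*$-slice} if $f$ is weak-star continuous. A \emph{convex combination
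of slices} is a set $\sum_{i=1}^n\lambda_iS_i$, where the $S_i$ are
slices, $\lambda_i>0$ and $\sum_{i=1}^n\lambda_i=1$.

\section{Main results}

Let $(X,\|\cdot\|)$ be a Banach space with a subspace $Y$ isomorphic to
$c_0$. Index the unit vector basis of $c_0$ by $\N\times\N$, and let
$\{e_{ik}\}$ be its image under an isomorphism onto $Y$. For each fixed
$i$, the sequence $\{e_{ik}\}_k$ is weakly null. Let
$f_{ik}\in X^*$ be norm-preserving extensions of the coordinate
functionals of this basis. There is a constant $M\geq1$ such that
\begin{equation}\label{constant}
\sup_{i,k}\|f_{ik}\|\leq M\qquad\text{and}\qquad
\|y\|\leq M\sup_{i,k}|f_{ik}(y)|\quad(y\in Y).
\end{equation}
With $\dist(x,Y)=\inf_{y\in Y}\|x-y\|$, define seminorms on $X$ by
\[
p_1(x)=\max\Big\{\dist(x,Y),\ \sup_k|f_{1k}(x)|\Big\},\qquad
p_i(x)=\sup_k|f_{ik}(x)|\quad(i\geq2),
\]
and put
\begin{equation}\label{norm}
\tn{x}=\sup_{i\neq j}\big(p_i(x)+p_j(x)\big),\qquad
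B=\{x\in X:\tn{x}\leq1\}.
\end{equation}

\begin{lemma}\label{equivalent}
$\tn{\cdot}$ is an equivalent norm on $X$.
\end{lemma}

\begin{proof}
It is a supremum of seminorms, and \eqref{constant} gives
$\tn{x}\leq2M\|x\|$ for $x\in X$ and $\|y\|\leq M\tn{y}$ for $y\in Y$.
Hence, for all such $x$ and $y$,
\[
\|x\|\leq\|x-y\|+M\tn{y}\leq(1+2M^2)\|x-y\|+M\tn{x}.
\]
Take the infimum over $y\in Y$. Since $\dist(x,Y)\leq p_1(x)\leq\tn{x}$, we
obtain $\|x\|\leq(1+M+2M^2)\tn{x}$.
\end{proof}

The next lemma is responsible for the D2P.

\begin{lemma}\label{sequences}
For each $x\in B$ there are sequences $\{x_k^+\}$ and $\{x_k^-\}$ in $B$
which converge weakly to $x$ and satisfy $\tn{x_k^+-x_k^-}=2$ for all $k$.
\end{lemma}

\begin{proof}
There are $i\in\N$ and $t\in[\frac12,1]$ such that
\begin{equation}\label{box}
p_i(x)\leq t\qquad\text{and}\qquad p_l(x)\leq1-t\quad\text{for all }l\neq i.
\end{equation}
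Indeed, if $p_i(x)>\frac12$ for some $i$, take $t=p_i(x)$; otherwise take
$i=1$ and $t=\frac12$. Conversely, any vector satisfying \eqref{box} lies
in $B$, because $1-t\leq t$.

Fix any $j\neq i$ and set
\[
x_k^\pm=x+\big(\pm t-f_{ik}(x)\big)e_{ik}
         +\big(\pm(1-t)-f_{jk}(x)\big)e_{jk}.
\]
Then $f_{ik}(x_k^\pm)=\pm t$ and $f_{jk}(x_k^\pm)=\pm(1-t)$, while all the
other coordinates, and the distance to $Y$, are the same for
$x_k^\pm$ as for $x$. So $x_k^\pm$ also satisfies \eqref{box}, and
belongs to $B$. The coefficients of $e_{ik}$ and $e_{jk}$ above have modulus at
most $2t$ and $2(1-t)$, so $x_k^\pm\to x$ weakly. Finally,
\[
\tn{x_k^+-x_k^-}=\tn{2te_{ik}+2(1-t)e_{jk}}=2t+2(1-t)=2.\qedhere
\]
\end{proof}

We can now prove the theorem of \cite{BLR}.

\begin{theorem}\label{main}
Every Banach space $X$ containing an isomorphic copy of $c_0$ has an
equivalent norm whose unit ball $B$ has the following two properties.
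\begin{enumerate}
\item All nonempty relatively weakly open subsets of $B$ have diameter $2$.
\item There are convex combinations of slices of $B$ of arbitrarily small
diameter. More precisely, for each $n\geq2$ some average of $n$ slices
has diameter at most $8/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the norm \eqref{norm}. If $U$ is relatively weakly open in $B$ and
$x\in U$, then the points $x_k^+$ and $x_k^-$ of Lemma~\ref{sequences} are
both in $U$ for large $k$. This proves (1).

For (2), note that $|f_{i1}|\leq p_i\leq\tn{\cdot}$ and
$f_{i1}(e_{i1})=1=\tn{e_{i1}}$. Thus $f_{i1}$ has norm one for the new norm, and
\[
S_i=\Big\{x\in B: f_{i1}(x)>1-\frac1n\Big\}\qquad(1\leq i\leq n)
\]
are slices of $B$. Let $z=\frac1n\sum_{i=1}^nz_i$ with $z_i\in S_i$. We have
$1-\frac1n<p_i(z_i)\leq1$, and so
$p_j(z_i)\leq1-p_i(z_i)<\frac1n$ whenever $j\neq i$. Therefore, for every
$j\in\N$,
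\[
p_j(z)\leq\frac1n\sum_{i=1}^np_j(z_i)
\leq\frac1n\Big(1+n\cdot\frac1n\Big)=\frac2n .
\]
It follows that $\frac1n\sum_{i=1}^nS_i\subset\frac4nB$, and this set has
diameter $8/n$.
\end{proof}

The same norm yields two known complements to the theorem. The
first was observed in \cite{BLR}. The second, together with
Theorem~\ref{main}, gives \cite[Theorem 1.2]{RZ}.

\begin{corollary}
Let $X$ carry the norm \eqref{norm}.
\begin{enumerate}
\item All nonempty relatively weak-star open subsets of $B_{X^{**}}$ have
diameter $2$, and $B_{X^{**}}$ has convex combinations of $w^*$-slices of
arbitrarily small diameter.
\item Every ultrapower $X_{\mathcal U}$ has the D2P.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Goldstine's theorem, a nonempty relatively weak-star open subset of
$B_{X^{**}}$ meets $B$ in a nonempty relatively weakly open set, and so has
diameter 2. For the same reason, $S_i$ is weak-star dense in the $w^*$-slice
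$\{x^{**}\in B_{X^{**}}:x^{**}(f_{i1})>1-\frac1n\}$. Hence the average of
these $n$ $w^*$-slices lies in the weak-star closed set $\frac4nB_{X^{**}}$.

(2) In the proof of Lemma~\ref{sequences}, the vectors $x_k^\pm-x$ lie in
the span of $e_{ik}$ and $e_{jk}$, with coefficients bounded by $2t$ and
$2(1-t)$. So, for either sign and all scalars $a_1,\dots,a_m$,
\begin{equation}\label{upper}
\tn{\sum_{k=1}^ma_k(x_k^\pm-x)}\leq2\max_k|a_k|.
\end{equation}
Let $u$ be in the unit ball of $X_{\mathcal U}$, and represent it by a
family $(x_\gamma)$ in $B$. Let $u_k^\pm$ be the class of the family
$((x_\gamma)_k^\pm)$. These points lie in the unit ball, and
$\|u_k^+-u_k^-\|=2$. The bound in \eqref{upper} does not depend on $x$, so it
also holds for the vectors $u_k^\pm-u$. Choosing $a_k\in\{-1,1\}$ suitably, we get
$\sum_k|\varphi(u_k^\pm-u)|\leq2\|\varphi\|$ for every
$\varphi\in(X_{\mathcal U})^*$. Thus $u_k^\pm\to u$ weakly, and every
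relatively weakly open subset of the ball containing $u$ has diameter 2.
\end{proof}

We end by noting that the order $1/n$ in Theorem~\ref{main} cannot be
improved. A convex combination $\sum_{i=1}^n\lambda_iS_i$ contains a
translate of each $\lambda_iS_i$. In a space with the D2P its diameter is
therefore at least $2\max_i\lambda_i\geq2/n$.

\end{document}
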